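\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\begin{center}
{\Large\bf Anyons, free fermions and the\\[2mm] elliptic Calogero-Sutherland hierarchy}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

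\begin{abstract}
Carey and Langmann used anyon fields to second quantize the Calogero-Sutherland
Hamiltonian. We second quantize all conserved quantities of the elliptic model,
with four kinds of particles, for every positive coupling and every nome
$0\le q<1$. The resulting charges commute, and every real polynomial in them is
essentially self-adjoint. This proves the integrability of the quantum non-chiral
intermediate long wave equation, conjectured by Berntson, Langmann and Lenells,
in the strong sense that the charges have a joint spectral resolution. It also
gives commuting integrals for their generalized elliptic Calogero-Sutherland model.
\end{abstract}

\section{Introduction}

The main theorem of Carey and Langmann \cite{CL} gives an operator on Fock space
which acts on a product of $N$ anyon fields, applied to the vacuum, as the
$N$-particle Calogero-Sutherland (CS) Hamiltonian. The coupling is $g=\nu^2$,
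where $\nu$ is the statistics parameter. For free fermions this operator is the
third of an infinite family of commuting charges $W^s$. For anyons the charges
with $s>3$ were left open.

Later work went in two directions. In the trigonometric case all higher charges
are now known \cite{NS,SV2}. In the other direction, the case $s=3$ was extended
to the elliptic potential by Langmann \cite{La} and to two kinds of anyons by Atai
and Langmann \cite{AL}. The most general result of this type is due to Berntson,
Langmann and Lenells \cite{BLL}. For rational $g$ they second quantized an elliptic
model with four kinds of particles, and they showed that the resulting operator is
also the Hamiltonian of the quantum non-chiral intermediate long wave (ncILW)
equation. They conjectured that both the field theory and the particle model are
integrable. The second conjecture reduces to the integrability of the deformed
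elliptic CS model of Sergeev and Veselov \cite{SV1}. Khodarinova \cite{Kh} proved
this when there is one particle of the second kind, and the analogue for
difference operators was proved in \cite{HLNR}.

In this paper we construct the charges for all $s$ in the elliptic case and prove
both conjectures, with no restriction on the coupling or the nome. We combine the
anyon current with an auxiliary boson to form a free fermion, and average the
fermion charges over a thermal state of the auxiliary boson.

We then prove that the charges are essentially self-adjoint and have commuting
spectral projections. This question does not arise in the trigonometric case,
where the charges preserve finite dimensional subspaces. In the elliptic case they
create pairs of excitations, and commutativity on a dense domain does not by itself
imply that they are simultaneously observable. We do not determine their joint
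spectrum.

The algebraic part of the construction draws on the theory of the Maulik-Okounkov
$R$-matrix \cite{MO}. Its traces give the charges of the chiral intermediate long
wave equation \cite{LV,PW}, and it has a free fermion form for Fock modules of
different type \cite{LV}. Proch\'azka \cite{Pr} observed that products of Miura
operators give CS Hamiltonians; see also \cite{GR}. Saito \cite{Sa} has a free field
realization of the elliptic Ruijsenaars operators. We use these ideas, but none of
the results of these papers. The analytic part uses the Lax operator of Nazarov and
Sklyanin \cite{NS,MM}. Its last step is in the spirit of the method of commuting
flows of Killip and Vi\c{s}an \cite{KV}.

\section{Summary}

We describe the results here and give the full definitions in the next three
sections. The circle has length $2\pi$. We write $z=e^{ix}$ and
$\theta=z\partial_z=-i\partial_x$. The nome is $q=e^{-\delta}\in[0,1)$, and
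\[
\wp_1(x)=\frac{1}{4\sin^2(x/2)}-2\sum_{n\ge1}\frac{nq^{2n}}{1-q^{2n}}\cos nx
\]
is, up to an additive constant, the Weierstrass function with periods $2\pi$ and
$2i\delta$.

There are two commuting bosons $A_n$ and $\bar A_n$, with zero modes $A_0=Q$ and
$\bar A_0=\bar Q$. The quantum ncILW Hamiltonian is
\begin{align}
\cH_3={}&\frac\nu3\sum_{i+j+k=0}\no{(A_iA_jA_k-\bar A_i\bar A_j\bar A_k)}+\mathrm{const}\nonumber\\
&+(1-g)\sum_{n\ge1}\frac{n}{1-q^{2n}}\Big[(1+q^{2n})(A_{-n}A_n+\bar A_{-n}\bar A_n)
-2q^n(A_n\bar A_n+A_{-n}\bar A_{-n})\Big].\label{H3}
\end{align}
The constant may depend on $Q$ and $\bar Q$. Up to this constant, \eqref{H3} is
twice the operator $\cH_{3,\nu}$ of \cite{BLL}, whose modes are $b_{+,n}=A_n$ and
$b_{-,n}=-\bar A_n$. The substitution $\nu\to-1/\nu$ multiplies it by $-1/g$, so
there is no loss in assuming, as we do throughout, that $\nu\ge1$.

An $N$-anyon state $\Psi(x_1,\dots,x_N)$ contains anyons of charges $m_j\nu$, with
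$m_j\in\{1,-1/g\}$. The positions lie in the strip $0<\im x_j<\delta$, and the two
edges of the strip give the two chiralities of \cite{BLL}. The corresponding
particle Hamiltonian is
\begin{equation}\label{h3}
H_3=-\sum_{j=1}^N\frac1{m_j}\frac{\partial^2}{\partial x_j^2}
+2g(g-1)\sum_{j<k}m_jm_k\,\wp_1(x_j-x_k)+\mathrm{const}.
\end{equation}
If all $m_j$ are equal, this is a multiple of the elliptic CS Hamiltonian with
coupling $g$ or $1/g$. All positive couplings are therefore covered.

For all real $Q,\bar Q$ we construct commuting symmetric operators
$\cH_2,\cH_3,\cH_4,\dots$ on an invariant dense domain (Theorem~\ref{T1}). They obey
\[
\cH_s\Psi=H_s\Psi\qquad(s\ge2),
\]
where the $H_s$ are commuting differential operators (Theorem~\ref{T2}). The main
theorem of \cite{CL} corresponds to $s=3$, $q=0$ and $m_j=1$. The second
quantization in \cite{BLL} corresponds to $s=3$ and rational $g$. Finally, every
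real polynomial in the $\cH_s$ is essentially self-adjoint, and the closures
commute strongly (Theorem~\ref{T3}).

\section{Preliminaries}

\subsection{Notation}

Let $\cF$ be the Fock space of oscillators $[A_n,A_m]=n\delta_{n,-m}$,
$A_n^*=A_{-n}$, with vacuum $|0\rangle$ and level operator
$L=\sum_{n>0}A_{-n}A_n$. For real $Q$, let $\cF_Q$ be a copy of $\cF$ on which
$A_0=Q$. We put
\[
\varphi_A(z)=\sum_{n\ne0}\frac{A_{-n}z^n}{n},\qquad A(z)=\theta\varphi_A(z),
\]
and use the same notation for other bosons. Colons denote normal ordering.

Our Hilbert space $\fH=\fH_{Q,\bar Q}$ consists of the Hilbert-Schmidt operators
$X:\cF_{\bar Q}\to\cF_Q$. The $A_n$ act by left multiplication, and
$\bar A_nX=XA_{-n}$. Thus $\fH\cong\cF\otimes\cF$, with vacuum
$\Omega=|0\rangle\langle0|$. Let $\cN=L+\bar L$. We write $\Pi_\Lambda$ for the
projection onto $\cN\le\Lambda$, or onto $L\le\Lambda$ when working in $\cF$. The
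domains we use are
\[
\cD_b=\bigcup_\Lambda\Pi_\Lambda\fH\quad\subset\quad
\cD=\bigcap_{p}\operatorname{Dom}\cN^p ,
\]
and $\cD$ carries its Fr\'echet topology.

A formal series $X=\sum_{k\ge0}q^kX_k$ of operators on $\cD_b$ is \emph{banded} if
$X_k$ commutes with $L-\bar L$ and changes $\cN$ by at most $2k$. It is \emph{tame}
if, in addition, there is a $p$ such that for every $\sigma\in(0,1)$
\[
\|X_k\Pi_\Lambda\|\le C_\sigma\,\sigma^{-k}\Lambda^p\qquad(k\ge0,\ \Lambda\ge1).
\]
Tame series form an algebra. By decomposing vectors into eigenvectors of $\cN$ one
sees that they converge for $|q|<1$ to continuous operators on $\cD$. Constants
$C$ may change from line to line and may depend on $\nu,Q,\bar Q$ and $\sigma$.

\subsection{$W$-charges for fermions}

Let $J_n$ be a boson, and let $s_\lambda$ be the Schur basis of its Fock space,
with power sums $p_n=J_{-n}$. Define
\[
r(v)s_\lambda=\prod_{i\ge1}\frac{v+\lambda_i-i}{v-i}\;s_\lambda,\qquad
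R_P(u)=\frac{\Gamma(u+P+\frac12)}{u^P\,\Gamma(u+\frac12)}\;r(u+P+\tfrac12).
\]
We regard $R_P(u)$ as a formal series in $1/u$ acting in the sector $J_0=P$. Its
leading term is $1$, and its coefficients are polynomial in $P$.

The operator $\Phi_m(z)=z^{mP+m^2/2}\no{e^{m\varphi_J(z)}}$ maps the sector $P$ to
the sector $P+m$. For integer $P$, the boson-fermion correspondence \cite{KR}
identifies $\Phi_1$ with the fermion field, and $s_\lambda$ with the state whose
occupied momenta are $P+\lambda_i-i+\frac12$. So $R_P(u)$ is the second
quantization of the one-particle multiplier $1+k/u$, and
\begin{equation}\label{Rpsi}
R_{P+1}\Phi_1R_P^{-1}=(1+\theta/u)\Phi_1,\qquad
\log R_P(u)=-\sum_{s\ge1}\frac{(-u)^{-s}}{s}\,W^{s+1}.
\end{equation}
Here the $W^s$ are the fermion charges of \cite{CL}. In particular
$W^2=\frac12\sum\no{J_{-n}J_n}$ and
$W^3=\frac13\sum_{i+j+k=0}\no{J_iJ_jJ_k}-\frac1{12}J_0$.

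The parity operator $\mathcal P:J_n\mapsto-J_n$ sends $s_\lambda$ to
$\pm s_{\lambda'}$, where $\lambda'$ is the transposed partition. The eigenvalue of
$r(v)$ is the product of $(v+j-i)/(v+j-i-1)$ over the boxes $(i,j)$ of $\lambda$.
Hence
\begin{equation}\label{parity}
r(v)^{-1}=\mathcal P\,r(1-v)\,\mathcal P .
\end{equation}

\subsection{Three known results}\label{known}

Throughout the paper we put
\[
a=1/\nu,\qquad b=\sqrt{1-a^2}.
\]

\emph{Oshima and Sekiguchi} \cite{OS}. For every constant $c$, the coefficients of
the polynomial in $y$
\begin{equation}\label{OS}
\sum_{\mathfrak m}\ \prod_{\{j,k\}\in\mathfrak m}c\,\wp_1(x_j-x_k)
\prod_{l\ \text{not in}\ \mathfrak m}(y+\theta_l)
\end{equation}
are commuting differential operators. The sum runs over all sets $\mathfrak m$ of
disjoint pairs from $\{1,\dots,N\}$.

\emph{Nazarov and Sklyanin} \cite{NS}, \emph{Mickler and Moll} \cite{MM}. Let
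$\cV=\cF\otimes\ell^2(\mathbb N_0)$, with basis $\epsilon_k$ in the second factor,
graded by the degree $L+k$. Let $S\epsilon_k=\epsilon_{k+1}$ and
$E\eta=\eta\otimes\epsilon_0$. The Lax operator
\[
\cL_{kl}=aA_{k-l}\quad(k\ne l),\qquad \cL_{kk}=-b^2k
\]
is symmetric and preserves the degree. Let $e_\lambda\in\cF$ be the normalized Jack
functions with parameter $a^2$ and power sums $p_n=aA_{-n}$. They form an
orthonormal basis, and $A_1e_\lambda$ is a combination of the
$e_{\lambda\setminus\square}$ \cite[Ch.~VI]{Mac}. The theorem of \cite{NS} says that
$G(w)=E^*(w+\cL)^{-1}E$ satisfies
\begin{equation}\label{NS}
G(w)e_\lambda=\frac{t_\lambda(w)}{w\,t_\lambda(w+1)}\,e_\lambda,\qquad
t_\lambda(w)=\prod_{i\ge1}\frac{w+a^2\lambda_i-i}{w-i}.
\end{equation}
By \cite{MM}, $\cV$ is the orthogonal sum of the $\cL$-cyclic subspaces
$\cZ_\lambda$ generated by the $Ee_\lambda$. Each $\cZ_\lambda$ has a basis of
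eigenvectors $f_{\lambda,\square}$, indexed by the boxes $\square=(i,j)$ that can be
added to $\lambda$. They satisfy $E^*f_{\lambda,\square}=e_\lambda$, and their
eigenvalues $c(\square)=a^2(j-1)-(i-1)$ are distinct. In particular $\|\cL\|\le d$
in degrees at most $d$. We also note that
\begin{equation}\label{ratio}
\frac{t_{\lambda\cup\square}(v)}{t_\lambda(v)}=1+\frac{a^2}{v-1+c(\square)}.
\end{equation}

\emph{Nelson} \cite{Ne}. Let $X,Y$ be symmetric operators which commute on a common
invariant dense domain. If $X^2+Y^2$ is essentially self-adjoint there, then so are
$X$ and $Y$, and their spectral projections commute.

\section{Vertex operators}

\subsection{Anyon states}

The anyon field of charge $\mu$ is
$\phi^\mu(x)=z^{\mu Q+\mu^2/2}\no{e^{\mu\varphi_A(z)}}$, mapping $\cF_Q$ to
$\cF_{Q+\mu}$. For $m_j\in\{1,-1/g\}$, $\mu_j=m_j\nu$ and
$0<\im x_1<\dots<\im x_N<\delta$, we define
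\[
\Psi=\phi^{\mu_1}(x_1)\cdots\phi^{\mu_N}(x_N)\,q^L\in\fH_{Q,\bar Q},\qquad
Q=\bar Q+\sum_j\mu_j .
\]
The imaginary parts play the role of the regularization in \cite{CL}. The vector
$q^L$ is a multiple of the vacuum used in \cite{BLL}. Since
$\phi^\mu(x+i\delta)q^L$ is a multiple of $q^L\phi^\mu(x)$, the anyons on the upper
edge of the strip act from the right. These are the anyons of opposite chirality.

Put $p_n=\sum_j\mu_jz_j^n$. Normal ordering shows that, up to powers of the $z_j$,
\begin{equation}\label{Psi}
\Psi=\prod_{j<k}\Big(1-\frac{z_k}{z_j}\Big)^{\mu_j\mu_k}
\exp\Big(\sum_{n\ge1}\frac{p_nA_{-n}-q^np_{-n}\bar A_{-n}+q^nA_{-n}\bar A_{-n}}{n}\Big)\Omega .
\end{equation}
The exponential is a product of two-mode Gaussian states whose parameters decay
geometrically. It therefore stays in $\fH$ after multiplication by $\rho^{\cN}$ for
some $\rho>1$, locally uniformly in the parameters. So \eqref{Psi} is a holomorphic
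$\cD$-valued function of
\begin{equation}\label{vars}
z_1,\quad z_2/z_1,\quad\dots,\quad z_N/z_{N-1},\quad q/z_N
\end{equation}
in the unit polydisc.

\subsection{Exchange relations}

We first extend \eqref{Rpsi} to vertex operators of arbitrary charge. Let
\[
c_{m,k}(u)=\binom mk\frac{\Gamma(u+m-k)}{u^m\,\Gamma(u)}=\binom mk u^{-k}\big(1+O(1/u)\big).
\]

\begin{lemma}\label{L1}
For all real $m$ and $P$, as formal series in $1/u$,
\[
R_{P+m}\Phi_mR_P^{-1}=\sum_{k\ge0}c_{m,k}(u)\,(-z)^k\,\no{f\,\partial_z^k(f^{-1})\,\Phi_m},
\qquad f=z^{P+1/2}e^{\varphi_J(z)} .
\]
\end{lemma}

The proof is in Appendix A. Now introduce an auxiliary boson $B_n$ with $B_0=0$,
Fock space $\cF^B$ and level operator $L_B$. From here on,
\[
J_n=aA_n+bB_n,\qquad J^\perp_n=bA_n-aB_n,\qquad P=aQ .
\]
The operators $r$ and $R$ then act on $\cF\otimes\cF^B$. They commute with the
$J_n^\perp$, $n\ne0$, and with $L+L_B$.

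\begin{proposition}\label{P1}
For $m\in\{1,-1/g\}$ we have $R\,\phi^{m\nu}(x)R^{-1}=\cO_m(x)\,\phi^{m\nu}(x)$, where
\begin{align*}
\cO_1&=1+u^{-1}\big(\theta/g+bB(z)\big),\\
\cO_m&=\sum_{k\ge0}(-1)^kc_{m,k}(u)\,
\no{e^{b\varphi_B}\big[\theta+\tfrac{m-1}2\big]_k\,e^{-b\varphi_B}}\qquad(m=-1/g),
\end{align*}
and $[y]_k=y(y-1)\cdots(y-k+1)$.
\end{proposition}

\begin{proof}
Since $m\nu\varphi_A=m\varphi_J+m\nu b\,\varphi_{J^\perp}$, the field $\phi^{m\nu}$
is $\Phi_m$ times an operator which commutes with $R$. Lemma~\ref{L1} therefore
holds with $\phi^{m\nu}$ in place of $\Phi_m$. For $m=1$, the multiplier inside the
normal ordering is $1+u^{-1}(aQ+\frac12+aA+bB)$, and
$\no{(aQ+\frac12+aA)\phi^\nu}=g^{-1}\theta\phi^\nu$. For $m=-1/g$, we have
$f^{-1}=z^{(m-1)/2}e^{-b\varphi_B}\phi^{m\nu}$ inside the normal ordering, and
$z^k\partial_z^k=[\theta]_k$.
\end{proof}

Each coefficient of $\cO_m$ is thus a differential operator in $x$. Its
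coefficients are normal ordered polynomials in $B(z)$ and its derivatives, and
they involve neither $A$ nor $Q$. In both cases, with $X=\theta/(gm)+bB$,
\begin{equation}\label{Oexp}
\cO_m=1+\frac{mX}{u}+\frac1{u^2}\Big(\binom m2\no{X^2}+\mathrm{const}\Big)+O(u^{-3}).
\end{equation}
The coefficient of $u^{-k}$ has order at most $k$, and the generating function of
the symbols of order $k$ is $(1+\xi/(gmu))^m$.

\subsection*{Appendix A. Proof of Lemma \ref{L1}}

First let $P$ and $m\ge1$ be integers. Then
\[
\Phi_1(z_1)\cdots\Phi_1(z_m)=\prod_{i<j}(z_i-z_j)\,\no{f(z_1)\cdots f(z_m)}
=\pm\no{\det\big(h_j(z_i)\big)},\qquad h_j=z^{j-1}f .
\]
By \eqref{Rpsi}, conjugation with $R$ replaces each $h_j$ by $(1+\theta/u)h_j$.
Divide by the Vandermonde determinant and let all $z_i$ tend to $z$. It follows
that conjugation multiplies $\Phi_m$, inside the normal ordering, by the ratio of
Wronskians $u^{-m}\Wr((u+\theta)h_j)/\Wr(h_j)$.

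Since $(u+\theta)h=z^{1-u}(z^uh)'$, we have
\[
\Wr\big((u+\theta)h_j\big)=(-1)^mz^{m+u}\Wr(h_1,\dots,h_m,z^{-u})
=(-1)^mz^{m+u}\Wr(h_j)\;f\,\partial_z^m(f^{-1}z^{-u}).
\]
The last step holds because $f\partial_z^mf^{-1}$ is the monic operator of order
$m$ which annihilates the $h_j$. The Leibniz rule now gives the stated formula.

After division by $z^{mP+m^2/2}$, each matrix element of each coefficient of
$u^{-k}$, on either side, is a polynomial in $(m,P)$. Hence the formula holds for
all $m$ and $P$. \qed

\section{$W$-charges}

\subsection{The generating function}

With $Z=\Tr q^{2L_B}=\prod_{n\ge1}(1-q^{2n})^{-1}$, define
\begin{equation}\label{cT}
\cT(u)X=Z^{-1}\Tr_B\Big[q^{L_B}\,R_{aQ}(u)\,(X\otimes q^{L_B})\,R_{a\bar Q}(u)^{-1}\Big]
=X+\sum_{k\ge1}u^{-k}\,\cI_kX .
\end{equation}
This is the expectation $\langle\,\cdot\,\rangle_q$ of the map $X\mapsto RXR^{-1}$
in the auxiliary vector $Z^{-1/2}q^{L_B}$. That vector is Gaussian. Its non-zero
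normal ordered two-point functions are, for $n\ge1$,
\begin{equation}\label{2pt}
\langle B_{-n}B_n\rangle_q=\langle\bar B_{-n}\bar B_n\rangle_q=\frac{nq^{2n}}{1-q^{2n}},\qquad
\langle B_n\bar B_n\rangle_q=\langle B_{-n}\bar B_{-n}\rangle_q=\frac{nq^{n}}{1-q^{2n}} .
\end{equation}

Let $T(u)$ be obtained from $\cT(u)$ by dropping the scalar factors in $R$. In an
orthonormal basis of $\cF^B$ labelled by partitions,
\begin{equation}\label{T}
T(u)X=Z^{-1}\sum_{\lambda,\kappa}q^{|\lambda|+|\kappa|}
\langle\lambda|r(v)|\kappa\rangle\,X\,\langle\kappa|r(v')^{-1}|\lambda\rangle,
\end{equation}
where $v=u+aQ+\frac12$ and $v'=u+a\bar Q+\frac12$. This is a banded series
$\sum q^kT_k(u)$. Its matrix elements are rational in $u$, and
$T_k(u)^*=T_k(\bar u)$ on $\cD_b$. The operator $T_0(u)$ preserves $L$ and $\bar L$
and tends to $1$ as $u\to\infty$. We may therefore form the banded series
\[
M(u)=T(u)^{-1}\partial_uT(u)=\sum_{k\ge0}q^kM_k(u).
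\]

\begin{lemma}\label{L2}
For $\sigma\in(0,1)$ there is a $C$ such that, for $\Lambda\ge1$ and
$|u|\ge C(\Lambda+k)$, the operators $T_k(u)\Pi_\Lambda$ and $M_k(u)\Pi_\Lambda$ are
holomorphic in $u$ and bounded by $C\sigma^{-k}$.
\end{lemma}

The proof is in Appendix B. By Cauchy's estimate, the $\cI_k$ are tame. So they
are symmetric operators on $\cD$ which leave $\cD$ invariant. Their coefficients in
$q$ are polynomial in $Q$ and $\bar Q$.

\begin{proposition}\label{P2}
We have $\cT(u)\Psi=D(u)\Psi$, where
$D(u)=\langle\cO_{m_1}(x_1)\cdots\cO_{m_N}(x_N)\rangle_q$. The coefficients of $D(u)$
are differential operators whose coefficients are polynomials in the
$\wp_1(x_j-x_k)$ and their derivatives.
\end{proposition}

\begin{proof}
Expand in $1/u$ and in the variables \eqref{vars}, whose product is $q$. The
exponents of these variables bound the levels of all intermediate states, so only
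finite sums occur at each order. Since $R$ commutes with $q^{L+L_B}$,
Proposition~\ref{P1} gives
\[
R\,(\Psi\otimes q^{L_B})\,R^{-1}=\cO_{m_1}(x_1)\cdots\cO_{m_N}(x_N)\,(\Psi\otimes q^{L_B}).
\]
Inserting this in \eqref{cT} proves the identity order by order.

We evaluate $D(u)$ by Wick's theorem. Contractions at a single point are constants,
and for $j<k$ we obtain from \eqref{2pt}
\[
\langle B(z_j)B(z_k)\rangle_q=\sum_{n\ge1}n\,\frac{(z_k/z_j)^n+q^{2n}(z_j/z_k)^n}{1-q^{2n}}
=-\wp_1(x_j-x_k).
\]
At each order in $1/u$, both sides of the identity are holomorphic $\cD$-valued
functions of \eqref{vars}, up to a common monomial factor. So they are equal.
\end{proof}

\subsection{$W$-charges for anyons}

Define $\cH_s$ and $H_s$, for $s\ge2$, by
\[
\log\cT(u)=-\sum_{s\ge1}\frac{(-gu)^{-s}}{s}\,\cH_{s+1},\qquad
\log D(u)=-\sum_{s\ge1}\frac{(-gu)^{-s}}{s}\,H_{s+1}.
\]

\begin{theorem}\label{T1}
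Let $\nu\ge1$, $0\le q<1$ and $Q,\bar Q\in\R$. The $\cH_s$ are tame, symmetric and
pairwise commuting operators on $\cD$. Moreover
$\cH_2=L-\bar L+(Q^2-\bar Q^2)/2$, and $\cH_3$ is the Hamiltonian \eqref{H3}.
\end{theorem}

\begin{proof}
Let $X=\sum q^kX_k$ be the commutator of two of the $\cI_j$. If all $m_j=1$, then
Wick's theorem shows that $(gu)^ND(u)$ is the operator \eqref{OS} with $y=gu$ and
$c=-g(g-1)$. Proposition~\ref{P2} therefore gives $X\Psi=0$ whenever
$Q=\bar Q+N\nu$.

The exponential in \eqref{Psi} equals $q^{\bar L}\Psi_0$, where $\Psi_0$ is the same
formal expression with $q=1$. Let $\eta$ and $\xi$ range over the orthonormal
monomial basis of $\fH$. Taking the coefficient of $q^k$ in
$\langle\eta,Xq^{\bar L}\Psi_0\rangle=0$ gives
\[
\sum_{\xi:\ \bar L(\xi)\le k}\langle\eta,X_{k-\bar L(\xi)}\xi\rangle\,\langle\xi,\Psi_0\rangle=0 .
\]
This sum is finite, because $X$ preserves $L-\bar L$. The
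$\langle\xi,\Psi_0\rangle$ are polynomials in the $p_{\pm n}$ with distinct
monomials of top degree. For large $N$, the finitely many $p_{\pm n}$ which occur
are algebraically independent functions of the $z_j$, as their Jacobian matrix has
full rank. So each matrix element of each $X_k$ vanishes at $Q=\bar Q+N\nu$, for
all $\bar Q$ and all large $N$. Being polynomial in $Q$ and $\bar Q$, it vanishes
identically.

Thus the $\cI_j$ commute. The $\cH_s$ are real polynomials in them, which proves
the first assertion. The formulas for $\cH_2$ and $\cH_3$ are derived in
Appendix B.
\end{proof}

\begin{theorem}\label{T2}
For all $s\ge2$, all $N$ and all $m_j\in\{1,-1/g\}$,
\[
\cH_s\Psi=H_s\Psi .
\]
The differential operators $H_s$ commute pairwise, and $H_3$ is given by
\eqref{h3}. The principal symbol of $H_{s+1}$ is $\sum_jm_j^{1-s}\xi_j^s$. The
operators $H_2,\dots,H_{N+1}$ are algebraically independent, and so are
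$\cH_2,\dots,\cH_{N+1}$ on the sector containing $\Psi$.
\end{theorem}

\begin{proof}
Write $D(u)=\sum u^{-k}D_k$. By Proposition~\ref{P2},
$\cI_k\cI_l\Psi=D_lD_k\Psi$. Hence $[D_k,D_l]\Psi=0$ by Theorem~\ref{T1}.

By \eqref{Psi}, the components of $\Psi$ with $\bar L=0$ span the space
$F\cdot\C[p_1,p_2,\dots]$, for a fixed non-zero function $F$. Near a generic point
$p_1,\dots,p_N$ are coordinates, since their Jacobian is a non-zero multiple of a
Vandermonde determinant. So these components realize all finite jets at such a
point, and a differential operator which annihilates $\Psi$ is zero. Thus the
$D_k$ commute, and $\cH_s\Psi=H_s\Psi$ follows.

From \eqref{Oexp}, the coefficient of $u^{-2}$ in $\log D(u)$ is
\[
-\frac1{2g^2}\sum_j\frac{\theta_j^2}{m_j}-b^2\sum_{j<k}m_jm_k\,\wp_1(x_j-x_k)+\mathrm{const}.
\]
This gives \eqref{h3}, since $g^2b^2=g(g-1)$. The principal symbols are read off
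from the logarithm of $\prod_j(1+\xi_j/(gm_ju))^{m_j}$. The Jacobian of the first
$N$ of them is again a non-zero multiple of a Vandermonde determinant, which proves
the independence of the $H_s$. A relation among the $\cH_s$, applied to $\Psi$,
would give one among the $H_s$.
\end{proof}

\noindent\emph{Remark:} The coefficients of the $H_s$ are meromorphic, so we may
replace some of the $x_j$ by $x_j+i\delta$. This gives $N$ independent commuting
integrals for the model of \cite{BLL} with four kinds of particles.

\subsection*{Appendix B. Proofs}

\noindent{\bf B.1 Proof of Lemma \ref{L2}.}
The eigenvalues of $r(v)$ are $\prod_i(1+\lambda_i/(v-i))$. So on levels at most
$\Lambda'$ we have $\|r(v)^{\pm1}-1\|\le C\Lambda'/|u|$ for $|u|\ge C\Lambda'$, and
likewise for $v'$.

In \eqref{T}, write $T$ as $1$ plus the corresponding series for the map
$X\mapsto rXr^{-1}-X$. In that series keep only the terms with
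$|\lambda|+|\kappa|\le k$, and compress them by $\Pi_{\Lambda+2k}$. Call the result
$\hat T$. Since $\sum_\lambda\sigma^{|\lambda|}<\infty$, we have
$\|\hat T-1\|\le\frac12$ for $|q|\le\sigma$ and $|u|\ge C(\Lambda+k)$.

By bandedness, $T_k\Pi_\Lambda$ and $M_k\Pi_\Lambda$ are the coefficients of $q^k$ in
$\hat T\Pi_\Lambda$ and $\hat T^{-1}\partial_u\hat T\,\Pi_\Lambda$. Cauchy's estimates
in $u$ and $q$ finish the proof. \qed

\medskip
\noindent{\bf B.2 The charges $\cH_2$ and $\cH_3$.}
Let $w_sX=W^sX-XW^s$. By \eqref{Rpsi},
\[
\cH_2=g\langle w_2\rangle_q,\qquad
\cH_3=g^2\big(\langle w_3\rangle_q-\langle w_2^2\rangle_q+\langle w_2\rangle_q^2\big).
\]
Substituting $J=aA+bB$ gives
\[
w_2=a^2\big(L-\bar L+\tfrac12(Q^2-\bar Q^2)\big)+b^2(L_B-\bar L_B)+ab\,V,\qquad
V=\sum_{n\ne0}(A_nB_{-n}-\bar A_n\bar B_{-n}).
\]
The second term annihilates $q^{L_B}$, and $\langle V\rangle_q=0$. This gives
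$\cH_2$. It also shows that the last two terms of $\cH_3$ add up to
$-(g-1)\langle V^2\rangle_q$, which by \eqref{2pt} is the second line of \eqref{H3}
up to a constant.

In $\langle w_3\rangle_q$ the terms odd in $B$ vanish, and the terms quadratic in
$B$ are multiples of $Q$ and $\bar Q$. Since $g^2a^3=\nu$, what remains is the first
line of \eqref{H3}. \qed

\section{Self-adjointness}

\begin{theorem}\label{T3}
Let $\nu\ge1$, $0\le q<1$ and $Q,\bar Q\in\R$. Every real polynomial in
$\cH_2,\cH_3,\dots$ is essentially self-adjoint on $\cD_b$, and hence on $\cD$. The
spectral projections of the closures of the $\cH_s$ commute.
\end{theorem}

For $\nu=1$ all the $\cH_s$ are diagonal in the Schur basis, and there is nothing to
prove. We assume $\nu>1$, so that $b>0$.

The plan is to approximate the charges by linear combinations of values of $M(u)$
at non-real points with $|u|=n$. These commute with the charges. The main point is
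that they remain polynomially bounded in $n$, with a fixed exponent, on states whose
level is an arbitrarily large power of $n$. We prove this first for $q=0$, and then
reach $q>0$ through a heat equation.

We use the derivations $\partial_j=j^{-1}[A_j,\,\cdot\,]$ and
$\bar\partial_j=j^{-1}[\bar A_j,\,\cdot\,]$, for $j\ne0$. They commute with each
other, since the commutators of the oscillators are scalars.

\subsection{The trigonometric case}

Let $t(v)=\langle0|r(v)|0\rangle_B$, an operator on $\cF$. Its matrix in the monomial
basis is symmetric. So by \eqref{parity},
\begin{equation}\label{T0}
T_0(u)=t(v)\otimes\mathcal P\,t(1-v')\,\mathcal P ,
\end{equation}
where $\mathcal P$ now denotes the parity operator of $\cF$.

\begin{lemma}\label{L3}
We have $t(v)e_\lambda=t_\lambda(v)e_\lambda$ and
$Sf_{\lambda,\square}\in\cZ_{\lambda\cup\square}$.
\end{lemma}

Thus $t$ is the Sekiguchi-Debiard operator at infinity of \cite{NS}. For the second
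statement compare \cite{Mi}. In particular $T_0(u)$ is invertible for non-real $u$,
and $M_k(u)$ has only real poles.

\begin{lemma}\label{L4}
There is an absolute constant $C$ with the following property. Let $n$ be large,
$n\le\Lambda\le e^n$, $|\im v|\ge n$ and $|v|\le\Lambda$. Let $X$ be either
$t(v)^{-1}\partial_jt(v)$ or $t(v)^{-1}\partial_vt(v)$. If
$|j|+|j_1|+\dots+|j_k|\le n$, with $j=0$ in the second case, then
\[
\|\partial_{j_1}\cdots\partial_{j_k}X\;\Pi_\Lambda\|\le C\,k!\,(4/n)^k\log\Lambda .
\]
\end{lemma}

Both lemmas are proved in Appendix C.

\subsection{The elliptic case}

\begin{proposition}\label{P3}
Fix $\sigma\in(0,1)$, $p\ge2$ and a non-real $\omega$ with $|\omega|=1$. There is a
$C$ such that for all large $n$
\[
\|M_k(n\omega)\,\Pi_{2n^p}\|\le C\sigma^{-k}\log n
\qquad\text{for}\quad k\le k_0:=\lceil\log^2n\rceil .
\]
\end{proposition}

\begin{proof}
\emph{The heat equation.} Expand the map $X\mapsto rXr^{-1}$ in normal ordered
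monomials in $B$ and $\bar B$. Differentiation with respect to $B_{-j}$ is the
derivation $j^{-1}[B_j,\,\cdot\,]$. Since $r$ commutes with $J_j^\perp$, this acts on
$r$ and on its derivatives as $(b/a)\partial_j$. The same holds for the barred
operators. Wick's theorem and \eqref{2pt} therefore give, order by order in $q$,
\begin{equation}\label{heat}
T=e^\Delta T_0,\qquad
\Delta=\frac{b^2}{a^2}\sum_{j\ge1}\frac{j}{1-q^{2j}}
\Big[q^{2j}(\partial_j\partial_{-j}+\bar\partial_j\bar\partial_{-j})
+q^j(\partial_j\bar\partial_j+\partial_{-j}\bar\partial_{-j})\Big].
\end{equation}
We may drop the terms with $j>k_0$, as they do not affect the orders $k\le k_0$.
Write $\Delta=\sum\gamma_{\iota\iota'}\partial_\iota\partial_{\iota'}$, where
$\partial_\iota$ runs over the barred and unbarred derivations and $\gamma$ is
symmetric. Then $\gamma$ is holomorphic in $|q|<1$ and vanishes at $q=0$. Also
$\sum|\gamma_{\iota\iota'}|\le C$ for $|q|\le\sigma$.

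Put $U=e^{\tau\Delta}T_0$, $\beta_\iota=U^{-1}\partial_\iota U$ and
$\beta=U^{-1}\partial_uU$. At $\tau=1$ we have $\beta=M$ modulo $q^{k_0+1}$. If $X$ is
$\beta$ or one of the $\beta_\iota$, then both $U$ and $UX$ solve the heat equation.
Hence, as in the Cole-Hopf transformation,
\begin{equation}\label{burgers}
\partial_\tau X=\Delta X+2\sum\gamma_{\iota\iota'}\,\beta_\iota\,\partial_{\iota'}X .
\end{equation}

\emph{Taylor coefficients in $\tau$.} Let $l\le k_0$. By repeated use of
\eqref{burgers}, $\partial_\tau^l\beta$ is a sum of monomials. Each monomial has a
scalar coefficient and at most $l+1$ factors of the form
$\partial_{\iota_1}\cdots\partial_{\iota_k}X$. It contains $2l$ mode indices in all,
each of size at most $k_0$. So if we start from level at most $2n^p$, all
intermediate levels are at most $3n^p$.

On these levels, \eqref{T0} and Lemma~\ref{L4} bound each factor at $\tau=0$ by
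$\ell\,k!\,\rho^{-k}$, where $\ell=C\log n$ and $\rho=n|\im\omega|/4$. Define the
weight of a monomial as the product of these bounds and the modulus of its
coefficient.

One more $\tau$-derivative replaces a factor with $k$ derivatives by terms of total
weight at most
\[
C\ell\,(k+2)!\,\rho^{-k-2}+C\ell^2\rho^{-k-1}\sum_{i=0}^k\binom ki\,i!\,(k-i+1)!
\ \le\ \frac{C(k+2)^2\ell}{\rho}\cdot\ell\,k!\,\rho^{-k}.
\]
Each $\tau$-derivative therefore multiplies the total weight by at most
$Ck_0^3\ell/\rho$, which is less than $\frac12$ for large $n$. It follows that
\[
\Big\|\sum_{l\le k_0}\frac1{l!}\,\partial_\tau^l\beta\big|_{\tau=0}\;\Pi_{2n^p}\Big\|\le2\ell
\qquad(|q|\le\sigma).
\]
The $l$-th Taylor coefficient is $O(q^l)$. So the sum above, which is holomorphic
in $q$, agrees with $M$ modulo $q^{k_0+1}$. Cauchy's estimate proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

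Expand $M(u)=\sum_{s\ge2}u^{-s}K_s$ at infinity. Each $K_s$ is a non-zero real
multiple of $\cH_s$ plus a real constant. So the operator under consideration is
\[
H=\mathsf p(K_2,\dots,K_d)=\sum q^kH_{[k]}
\]
for a real polynomial $\mathsf p$, and this series is tame. Fix $\sigma\in(q,1)$.

\emph{Approximants.} Define formal series in $q$ by
\[
K_s^{(n)}=\frac1{2d}\sum_{\omega^{2d}=-1}(n\omega)^sM(n\omega),\qquad
H^{(n)}=\mathsf p(K_2^{(n)},\dots,K_d^{(n)})=\sum q^kH^{(n)}_{[k]} .
\]
They have the following three properties.

\begin{enumerate}
\item[(i)] $H^{(n)}$ is banded, has symmetric coefficients, and commutes with $H$ as
a formal series. Indeed, by Theorem~\ref{T1} and rationality in $u$, all the $T(u)$
commute with each other and with $H$. Also $M_k(u)^*=M_k(\bar u)$, and the set of
points $\omega$ is closed under conjugation.

\item[(ii)] There is a $p_0\ge1$, depending only on $\mathsf p$ and $d$, such that
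for every $p\ge2$ and all large $n$,
\[
\|H^{(n)}_{[k]}\Pi_{n^p}\|\le\sigma^{-k}n^{p_0}\qquad(k\le k_0).
\]
This follows from Proposition~\ref{P3}, because none of the $\omega$ is real.

\item[(iii)] For $\xi\in\cD_b$, we have
$\sum_{k\le k_0}q^k\|(H^{(n)}_{[k]}-H_{[k]})\xi\|\to0$. Indeed, only levels $O(k_0)$
occur. On these levels the Laurent series of $M_k$ converges at $|u|=n$, by
Lemma~\ref{L2}, and gives $K_s^{(n)}=K_s+\sum_{l\ge1}(-1)^ln^{-2dl}K_{s+2dl}$.
Cauchy's estimate then bounds the $k$-th norm above by $C\sigma^{-k}k_0^Cn^{-2d}$.
\end{enumerate}

Put $\Lambda=n^{p_0+2}$ and
\[
\hat H=\Pi_\Lambda\sum_{k\le k_0}q^kH_{[k]}\,\Pi_\Lambda,\qquad
\check H=\Pi_\Lambda\sum_{k\le k_0}q^kH^{(n)}_{[k]}\,\Pi_\Lambda .
\]
These are self-adjoint operators of finite rank. We have $\|\check H\|\le Cn^{p_0}$,
and $\|\hat H\|$ is polynomially bounded in $n$. Given $\xi\in\cD_b$, let
$\eta=(\check H-i)^{-1}\xi$. For large $n$ it lies in $\Pi_\Lambda\fH\subset\cD_b$, and
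$\|\eta\|\le\|\xi\|$. We show that $(H-i)\eta\to\xi$ as $n\to\infty$.

\emph{Localization.} We use the argument of Combes and Thomas \cite{CT}. The operator
$\check H$ is a sum of at most $4k_0+1$ terms. Each changes $\cN$ by a fixed amount,
at most $2k_0$, and has norm at most $\|\check H\|$. With $\varepsilon=n^{-p_0-1}$ we
obtain
\[
\|e^{\varepsilon\cN}\check He^{-\varepsilon\cN}-\check H\|\le Ck_0^2/n\le\tfrac12 .
\]
Hence $\|e^{\varepsilon\cN}\eta\|\le2\|e^{\varepsilon\cN}\xi\|$, and so
\begin{equation}\label{loc}
\|(1-\Pi_{\Lambda/2})\eta\|\le Ce^{-n/2}.
\end{equation}

\emph{Conclusion.} The quantity $(q/\sigma)^{k_0}$ decays faster than any power of
$n$. Together with tameness and \eqref{loc}, this gives $(H-\hat H)\eta\to0$.

Next consider $[\check H,\hat H]\eta$. The contribution of $(1-\Pi_{\Lambda/2})\eta$
tends to zero by \eqref{loc}. On $\Pi_{\Lambda/2}\eta$ the projections $\Pi_\Lambda$
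have no effect. By (i), the terms $q^{k+k'}[H^{(n)}_{[k]},H_{[k']}]$ with
$k+k'\le k_0$ cancel. The remaining terms are bounded by $(q/\sigma)^{k_0}$ times a
power of $n$. Thus $[\check H,\hat H]\eta\to0$.

Finally,
\[
(\hat H-i)\eta=\xi+(\check H-i)^{-1}\Big((\hat H-\check H)\xi+[\check H,\hat H]\eta\Big),
\]
and this tends to $\xi$ by (iii). So $(H-i)\cD_b$ is dense. The same argument applies
to $H+i$, and therefore $H$ is essentially self-adjoint on $\cD_b$.

Applying this to $\cH_s^2+\cH_{s'}^2$ and using Nelson's theorem on $\cD$ gives the
last assertion. \qed

\subsection*{Appendix C. Proofs}

\noindent{\bf C.1 Proof of Lemma \ref{L3}.}
The case $m=1$ of Lemma~\ref{L1} can be written as
\[
v\,r(v+1)\,\no{e^{\varphi_J}}=\no{(v+J(z))\,e^{\varphi_J}}\;r(v).
\]
Multiply by $\no{e^{-(a/b)\varphi_{J^\perp}}}$ and put $\Theta=\no{e^{\varphi_B/b}}$.
This gives
\[
v\,r(v+1)\,\Theta=\big(v+aA(z)+b^2\theta\big)\Theta\;r(v).
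\]
Now take the expectation in the vacuum of $B$. The left side contains no negative
powers of $z$, and its constant term is $v\,t(v+1)$. On the right side write
\[
\langle0|\Theta\,r(v)|0\rangle_B=\sum_{k\ge0}z^{-k}y_k,\qquad
y_0=t(v),\quad y_1=-b^{-1}\langle0|B_1r(v)|0\rangle_B .
\]
Comparing the coefficients of $z^{-k}$ for $k\ge0$, we find that the column vector
$y$ satisfies $(v+\cL)y=E\,v\,t(v+1)$. Its zeroth component is
\begin{equation}\label{rec}
t(v)=v\,G(v)\,t(v+1).
\end{equation}
Since $t(\infty)=1$, \eqref{rec} and \eqref{NS} prove the first statement.

The vacuum expectation of $[J_1^\perp,r]=0$ gives $[A_1,t]=-ay_1$. Therefore
\begin{equation}\label{A1}
t(v)A_1t(v)^{-1}-A_1=a\,E^*S^*(v+\cL)^{-1}E\,G(v)^{-1}.
\end{equation}
Fix a partition $\kappa$ and let $\zeta(v)=S^*(v+\cL)^{-1}E\,G(v)^{-1}e_\kappa$. These
vectors span $S^*\cZ_\kappa$. We have
$(v+\cL)^{-1}E\,G(v)^{-1}e_\kappa=Ee_\kappa+S\zeta(v)$. Applying $S^*(v+\cL)$ to this
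identity and using $S^*\cL S=\cL-b^2$, we get
\[
\zeta(v)=-(v-b^2+\cL)^{-1}S^*\cL Ee_\kappa .
\]
So $S^*\cZ_\kappa$ is spanned by the residues of $\zeta$, and the residue at
$v=b^2-c$ is an eigenvector of $\cL$ with eigenvalue $c$.

By \eqref{A1} and \eqref{ratio},
\[
E^*\zeta(v)=-a\sum_\square\frac{\langle e_{\kappa\setminus\square},A_1e_\kappa\rangle}
{v-b^2+c(\square)}\;e_{\kappa\setminus\square},
\]
where the sum runs over the removable boxes of $\kappa$. These have distinct
values of $c(\square)$. An eigenvector of $\cL$ with a given eigenvalue is determined
by its image under $E^*$, because the $f_{\lambda,\square}$ with that eigenvalue have
distinct $\lambda$. Hence each residue is a multiple of some
$f_{\kappa\setminus\square,\square}$.

It follows that $Sf_{\lambda,\square}$ is orthogonal to $\cZ_\kappa$ unless
$\kappa=\lambda\cup\square$. \qed

\medskip
\noindent{\bf C.2 Proof of Lemma \ref{L4}.}
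By complex conjugation we may assume $\im v\ge n$. Only degrees at most $2\Lambda$
occur. On these degrees the spectrum of $\cL$ lies in $I=[-2\Lambda,2\Lambda]$. Let
$d(w)$ be the distance from $w$ to $I$.

The function $K(w)=\log(wG(w))$ is holomorphic outside $I$. It is $O(w^{-2})$ at
infinity, since $\cL_{00}=0$. By \eqref{rec}, $\log t(v)=\sum_{l\ge0}K(v+l)$. Hence,
with $t=t(v)$,
\[
t^{-1}\partial_jt=\int_0^1\sum_{l\ge0}t^{-\alpha}\,\partial_jK(v+l)\,t^{\alpha}\,d\alpha,
\qquad t^{-1}\partial_vt=\sum_{l\ge0}K'(v+l).
\]
Let $F(w)$ denote $\partial_{j_1}\cdots\partial_{j_k}$ applied to
$t^{-\alpha}\partial_jK(w)t^\alpha$ or to $K'(w)$, multiplied on the right by
$\Pi_\Lambda$. We first show that
\begin{equation}\label{Fbound}
\|F(w)\|\le\frac{\varkappa}{d(w)}\quad\text{for }d(w)\ge n/2,\qquad
\varkappa=C\,k!\,(4/n)^k,
\end{equation}
and then sum over $l$.

\emph{Step 1: an integral formula.} Let $\im w>0$. The lower half plane is treated in
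the same way with $\tau$ replaced by $-\tau$, and real $w$ follow by continuity.

Put $Y=G(w)^{-1}$. Its eigenvalues $Y_\lambda$ have positive imaginary part. For
$\tau\ge0$ let $G_\tau=(w+\cL+i\tau EE^*)^{-1}$. A numerical range estimate gives
$\|G_\tau\|\le1/d(w)$. Moreover
\[
G_\tau E=(w+\cL)^{-1}E\,\frac{Y}{Y+i\tau},\qquad
K(w)=i\int_0^\infty\big[E^*G_\tau E-(w+i\tau)^{-1}\big]\,d\tau .
\]
We have $\partial_j\cL=aS_j$, where $S_j=(S^*)^j$ for $j>0$ and $S_j=S^{|j|}$ for
$j<0$. Therefore
\begin{equation}\label{dK}
\partial_jK=-ia\int_0^\infty E^*G_\tau S_jG_\tau E\,d\tau,\qquad
K'=\frac1w-i\int_0^\infty E^*G_\tau^2E\,d\tau .
\end{equation}

\emph{Step 2: a square integral.} By convexity, there is a unimodular $\omega$ such
that $\operatorname{Re}\omega(w+x)\ge d(w)$ for all $x\in I$. Integrating this
inequality, divided by $|w+x|^2$, against the spectral measure of $Ee_\lambda$ gives
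\[
\|(w+\cL)^{-1}Ee_\lambda\|^2\le\frac1{d(w)\,|Y_\lambda|}.
\]
Since $|Y_\lambda+i\tau|^2\ge|Y_\lambda|^2+\tau^2$, it follows that
\[
\|G_\tau Ee_\lambda\|^2\le\frac{|Y_\lambda|}{d(w)\,(|Y_\lambda|^2+\tau^2)}.
\]
The vectors $G_\tau Ee_\lambda\in\cZ_\lambda$ are mutually orthogonal. Hence
\begin{equation}\label{kato}
\int_0^\infty\|G_\tau E\eta\|^2\,d\tau\le\frac{\pi}{2d(w)}\,\|\eta\|^2 ,
\end{equation}
and the same bound holds with $G_\tau^*$ in place of $G_\tau$.

\emph{Step 3: conjugation and derivatives.} Let $\tilde t$ act on $\cZ_\lambda$ as the
scalar $t_\lambda(v)$. It commutes with $\cL$ and $EE^*$, and $\tilde tE=Et$. By
Lemma~\ref{L3} and \eqref{ratio},
\[
\tilde t^{-\alpha}S\,\tilde t^{\alpha}=S\chi^{-\alpha},\qquad
\tilde t^{-\alpha}S^*\tilde t^{\alpha}=\chi^{\alpha}S^*,\qquad
\chi=1+a^2(v-1+\cL)^{-1}.
\]
The branches agree, by continuity from $v=i\infty$. So conjugating $\partial_jK$ with
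$t^\alpha$ replaces $S_j$ in \eqref{dK} by $\tilde S_j=(\chi^\alpha S^*)^j$ for $j>0$,
and by $\tilde S_j=(S\chi^{-\alpha})^{|j|}$ for $j<0$.

The derivations act on these expressions only through $\cL$. They send $\cL$ to
operators of norm at most $1$, which they annihilate. Say that a power series $h(y)$
majorizes an operator if all its $k$-fold derivatives have norm at most
$h^{(k)}(0)$. Products are majorized by products. The resolvent $(v-1+\cL)^{-1}$ is
majorized by $(n-y)^{-1}$. By the binomial series, $\tilde S_j$ is therefore majorized
by $(1-(n-y)^{-1})^{-|j|}$.

A $k$-fold derivative of $G_\tau E$ is a sum of $k!$ terms. Each is $G_\tau E$
multiplied on the left by an operator of norm at most $d(w)^{-k}$. The same is true
of $E^*G_\tau$, with multiplication on the right.

Consequently a $k$-fold derivative of either integrand has the form
$E^*G_\tau\,\Xi_\tau\,G_\tau E$, where $\|\Xi_\tau\|\le h^{(k)}(0)$ and
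\[
h(y)=\Big(1-\frac{y}{d(w)}\Big)^{-2}\Big(1-\frac1{n-y}\Big)^{-|j|}.
\]
Since $|j|\le n$ and $d(w)\ge n/2$, we have $h(n/4)\le C$. So
$\|\Xi_\tau\|\le C\,k!\,(4/n)^k$. The Cauchy-Schwarz inequality and \eqref{kato} now
prove \eqref{Fbound}.

\emph{Step 4: summation.} The function $F$ is holomorphic outside $I$ and is
$O(w^{-2})$ at infinity. Let $\mathcal C$ be the curve $d(w)=n/2$, oriented
counterclockwise. Then $\oint_{\mathcal C}F=0$, and Cauchy's formula gives
\[
\sum_{l\ge0}F(v+l)=-\frac1{2\pi i}\oint_{\mathcal C}F(w)\,\frac{\Gamma'}{\Gamma}(v-w)\,dw .
\]
On $\mathcal C$ we have $\im(v-w)\ge n/2$. By Stirling's formula and the reflection
formula,
\[
\frac{\Gamma'}{\Gamma}(v-w)=\log(v-w)+O\big(|v-w|^{-1}+e^{-\pi n}\big).
\]
The error term contributes at most $C\varkappa\,n^{-1}(\log\Lambda+\Lambda e^{-\pi n})$.

The logarithm contributes $\int_v^{v+i\infty}F(w)\,dw$, since both expressions have
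$v$-derivative $-F(v)$ and vanish at $i\infty$. By \eqref{Fbound}, the part of this
integral with $\im w\le3\Lambda$ is at most $C\varkappa\log\Lambda$. For
$|w|\ge3\Lambda$, the maximum principle applied to $w^2F(w)$ gives
$\|F(w)\|\le9\varkappa\Lambda/|w|^2$. So the rest of the integral is at most
$C\varkappa$.

The sum is therefore bounded by $C\varkappa\log\Lambda$, uniformly in $\alpha$. \qed

\end{document}
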